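\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\one}{\mathds 1}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\uloc}{{\operatorname{uloc}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\expec}[1]{\mathbb E\left[#1\right]}
\newcommand{\var}[1]{\mathrm{Var}\left[#1\right]}
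\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[The scalar Caflisch--Luke problem]{A short proof of well-posedness for the scalar Caflisch--Luke problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a stationary random array of identically charged conducting balls in
a neutralizing background in $\R^d$. Gloria introduced this scalar model of
sedimentation. For $d>2$, he proved that the corrector and the effective field
exist and are the limits of their massive approximations, provided the balls
are far apart and their law satisfies a functional inequality. We derive this
theorem from a telescoping sum and one energy identity, with no Green's
function, regularity theory, or auxiliary linear model. Any positive gap
between the balls is allowed, and the only quantitative input is the variance
of the volume fraction in cubes. As a complement, we obtain the Caflisch--Luke
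variance bounds from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Sedimentation and its scalar version}

For weakly correlated rigid particles settling in a three-dimensional Stokes
fluid, formal calculations predict a finite mean velocity \cite{Batchelor} but
an infinite variance \cite{CL}. To study this paradox, Gloria \cite{G}
proposed the following scalar model.

Let $d>2$, let $B$ be the open ball of unit volume centered at $0$, and let $r$
be its radius. Fix $\rho>2r$. Let $\calS_\rho$ be the space of point sets
$\calP=\{x_i\}_i\subset\R^d$ with mutual distances at least $\rho$, with the
vague topology. We equip $\Omega=\calS_\rho$ with a stationary ergodic
probability measure that does not charge the empty set. The inclusions are
$B_i=x_i+B$, their union is $\calB$, and their volume fraction is
$\theta=\expec{\one_\calB}$, so that $0<\theta\le(2r/\rho)^d<1$. With unit
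charges, the corrector equation reads
\begin{equation}\label{e.corr}
-\triangle u=\frac\theta{1-\theta}\ \text{ in }\calB^c:=\R^d\setminus\calB,
\qquad u|_{B_i}\text{ is constant},\qquad
\int_{\partial B_i}\partial_nu=1\quad\text{for all }i,
\end{equation}
where $n$ points out of $B_i$. The value of $u$ on $B_i$ plays the role of the
velocity of the particle. Three questions are raised in \cite{G}:
\begin{itemize}
\item[(I)] Does \eqref{e.corr} have a unique solution with stationary gradient?
\item[(II)] Can one define the mean value $\bar u$ of $u$ on the particles
(the effective field)?
\item[(III)] Is the corresponding variance finite?
\end{itemize}
The main theorem of \cite{G} answers (I) and (II). The purpose of this note is
to give it a short and self-contained proof.

\medskip
Notation:
\begin{itemize}
\item $B^t(x)$ is the open ball of radius $t$ and center $x$, and $B^t=B^t(0)$.
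The enlarged inclusions $\hat B_i=B^{\rho/2}(x_i)$ are pairwise disjoint.
\item $g_R(x)=\fint_{x+[0,R]^d}g$ is the moving average of a function $g$ at
scale $R$.
\item A measurable random field $g$ is stationary if
$g(\calP-y,x)=g(\calP,x+y)$. We then write $\expec g$ for
$\expec{\int_Bg}$, and $\|g\|=\expec{|g|^2}^{1/2}$.
\item $\lesssim$ stands for $\le$ up to a factor that depends only on $d$,
$\rho$, and, when \eqref{e.SG} is assumed, on $C_0$.
\end{itemize}

\subsection{Massive approximation and main results}

Call a function \emph{admissible} if it is in $H^1_\loc(\R^d)$ and is constant
on each $B_i$. Let $\Hc=\Hc(\calP)$ be the space of admissible functions, and
set
\[
\Hc^1=\Hc\cap H^1(\R^d),\qquad
\Hc_\uloc=\Big\{v\in\Hc:\ \sup_x\|v\|_{H^1(x+B)}<\infty\Big\}.
\]
For $T\in[1,\infty]$, define the energy density and the source
\[
a_T(w,v)=\frac1T\one_{\calB^c}\,wv+\nabla w\cdot\nabla v,
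\qquad f=\frac{\theta-\one_\calB}{1-\theta},
\]
and consider the problem of finding $w\in\Hc$ such that
\begin{equation}\label{e.weak}
\int_{\R^d}a_T(w,v)=\int_{\R^d}fv
\qquad\text{for all compactly supported }v\in\Hc .
\end{equation}
For $T=\infty$ this is the weak form of \eqref{e.corr}. For $T<\infty$ it is
the massive approximation of \cite{G}, in which $-\triangle$ is replaced by
$\frac1T-\triangle$.

\begin{lem}\label{lem:massive}
For all $T\in[1,\infty)$ and $\calP\in\calS_\rho$, problem \eqref{e.weak} has a
unique solution $u_T\in\Hc_\uloc$. It defines a stationary field with
$\|u_T\|+\|\nabla u_T\|<\infty$.
\end{lem}

The massive effective field is $\bar u_T=\theta^{-1}\expec{u_T\one_\calB}$. In
\cite{G}, the limit $T\uparrow\infty$ is taken under the following assumption,
which holds for the hardcore Poisson and random parking processes \cite{DG1}.

\begin{defin}
The point process satisfies a multiscale Poincar\'e inequality in probability
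if there is $C_0<\infty$ such that, for all measurable $Y:\calS_\rho\to\R$,
\begin{equation}\label{e.SG}
\var Y\le C_0\int_1^\infty\int_{\R^d}\expec{(\osc_{B^\ell(z)}Y)^2}dz\;
e^{-\ell/C_0}\,d\ell .
\end{equation}
Here $\osc_DY(\calP)$ is the supremum of $|Y(\calP')-Y(\calP)|$ over all
$\calP'\in\calS_\rho$ that agree with $\calP$ outside $D$.
\end{defin}

For questions (I) and (II) we only need a consequence of \eqref{e.SG}, namely
\begin{equation}\label{e.K}
K:=\sum_{k\in\Z}2^k\,\var{\fint_{[0,2^k]^d}\one_\calB}^{1/2}<\infty .
\end{equation}

\begin{theor}\label{th:main}
Let $d>2$ and $\rho>2r$. Assume \eqref{e.SG}, or more generally \eqref{e.K}.
Then \eqref{e.corr} has a solution $u$ such that $\nabla u$ is stationary,
$\expec{|\nabla u|^2}<\infty$, and $\expec{\nabla u}=0$. It is unique up to an
additive (random) constant. The effective field
$\bar u=\lim_{T\uparrow\infty}\bar u_T$ exists and equals
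$-\theta^{-1}\expec{|\nabla u|^2}$, and
\[
\lim_{T\uparrow\infty}\expec{|\nabla u_T-\nabla u|^2}=0,\qquad
\lim_{T\uparrow\infty}\frac1T\expec{u_T^2}=0 .
\]
\end{theor}

This contains \cite[Theorem~1.3]{G}, which assumes \eqref{e.SG} and
$\rho\ge\rho_{\min}$ for some large $\rho_{\min}\ge\sqrt d+1>2r$. The additive
constant and the normalization $\expec{\nabla u}=0$ are left implicit there.
Uniqueness fails without them, see Remark~\ref{rem:mean}.

The next result concerns question (III). It is not used in the proof of the
theorem.

\begin{prop}\label{prop:CL}
Let $d>2$ and $\rho>2r$, and assume \eqref{e.SG}. For all $T\ge2$,
\[
\expec{u_T^2}\lesssim\mu(T):=
\begin{cases}\sqrt T&\text{if }d=3,\\ \log T&\text{if }d=4,\\ 1&\text{if }d>4.\end{cases}
\]
For $d>4$, the solution $u$ can be chosen stationary with $\expec{u^2}<\infty$.
\end{prop}

These are the second-moment bounds of \cite[Proposition~1.4]{G}, without the
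largeness condition on $\rho$. That proposition also bounds higher moments,
which we neither use nor reprove.

\subsection{Theorem~\ref{th:main} and earlier work}

In \cite{G}, the uniform bound on $\nabla u_T$ comes from applying
\eqref{e.SG} to averages of the solution. This takes a sensitivity calculus, a
buckling argument, and pointwise gradient estimates for the Green's function
of the perforated medium.

Duerinckx and Gloria later showed, for the periodized Stokes problem, that
$L^2$ theory and pair correlations suffice to control the mean settling speed
at any positive gap \cite[Theorem~1]{DG2}. In \cite[Theorem~1.1]{DG3} they work
directly in infinite volume, with pair correlations of order $|x|^{-2-\beta}$
for some $\beta>0$. The route they describe for the scalar model
\cite[Section~1.2]{DG3} is the simplest we know of, and the closest to ours.
One solves the linear equation $(\frac1T-\triangle)v_T=\one_\calB-\theta$,
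bounds $\nabla v_T$ by means of the Green's function and the decay of
correlations, passes to a weak limit, and projects it onto the gradient fields
that vanish in the inclusions. To reach Theorem~\ref{th:main} in this way, one
must still show that the approximations $u_T$ converge to that projection.

The observation that an $L^2$ argument suffices is thus due to
\cite{DG2,DG3}. We shorten the argument in two places.
\begin{itemize}
\item The linear model, its Green's function, and the correlation function are
replaced by the fact that a cube is the union of $2^d$ cubes of half the side.
This bounds $\expec{fv}$ by $\|\nabla v\|$ in a few lines
(Lemma~\ref{lem:key}). The hypothesis \eqref{e.K} also covers that of
\cite{DG3}, under which the variance at scale $R\ge1$ is $O(R^{-2-\beta})$ if
$\beta<d-2$.
\item The weak limit, the projection, and the identification of the limit are
replaced by the identity \eqref{e.identity}. It shows that $\bar u_T$ is
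monotone and that $\nabla u_T$ is Cauchy, and so gives the existence of $u$
and the three limits of the theorem at once.
\end{itemize}

Both devices have antecedents. The first is a stationary form of the estimate
of $H^{-1}$ norms by averages on cubes due to Armstrong, Kuusi, and Mourrat
\cite[Chapter~1]{AKM}. In the plane, Huesmann and Lebl\'e \cite{HL}
characterize finite Coulomb energy by a dyadic sum of number variances, using
spectral methods. The second is an elementary form of the resolvent argument
of Kipnis and Varadhan \cite{KV}. The use of exponential weights that are flat
on the inclusions comes from \cite{G}.

Variance bounds at any positive gap were proved for the Stokes problem in
\cite{DG2}, using annealed regularity theory. Our proof of
Proposition~\ref{prop:CL} is specific to scalar equations. It combines the
sensitivity approach of \cite{G} with capacitary potentials and truncation, as
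in \cite{LSW,GW}.

\medskip
Section~\ref{sec:structure} states the ingredients,
Section~\ref{sec:main} deduces the main results, and
Section~\ref{sec:aux} proves the lemmas. A reader interested only in
Theorem~\ref{th:main} can skip Lemma~\ref{lem:pert} and
Sections~\ref{sec:CL} and~\ref{sec:pert}.

\section{Structure of the proofs}\label{sec:structure}

We first explain how to make a function admissible. Fix
$\chi\in C_c^\infty(B^{\rho/2};[0,1])$ equal to $1$ near $\overline B$, and for
$g\in H^1_\loc(\R^d)$ set
\[
\Pi g=g-\sum_i\chi(\cdot-x_i)\Big(g-\fint_{\hat B_i}g\Big)\in\Hc .
\]
Poincar\'e's inequality on $\hat B_i$ gives
\[
\int_{\hat B_i}|g-\Pi g|^2+|\nabla\Pi g|^2\lesssim\int_{\hat B_i}|\nabla g|^2,
\qquad
\int_{B_i}g^2\lesssim\int_{\hat B_i\setminus B_i}g^2+\int_{\hat B_i}|\nabla g|^2 .
\]
We sum these over the disjoint balls $\hat B_i$. For random fields we sum over
those that meet $B$ and take expectations. This yields
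\begin{align}
\|g\|_{H^1(\R^d)}^2&\lesssim T\int_{\R^d}a_T(g,g)
&&\text{if $g\in H^1(\R^d)$ and $1\le T<\infty$},\label{e.coerc}\\
\|g\|&\lesssim\|g\one_{\calB^c}\|+\|\nabla g\|
&&\text{if $g$ is stationary},\label{e.fill}\\
\|g-\Pi g\|+\|\nabla\Pi g\|&\lesssim\|\nabla g\|
&&\text{if $\nabla g$ is stationary}.\label{e.Pi}
\end{align}
In the last line, $g-\Pi g$ is stationary because it is a translation-covariant
function of $\calP$ and $\nabla g$.

The flattened distance $\tau_y=\Pi|\cdot-y|$ is admissible, differs from
$|\cdot-y|$ by at most $\rho$, and satisfies $|\nabla\tau_y|\lesssim1$. Hence
$\zeta_R=\min\{1,(R+\rho+1-\tau_0)_+\}$ is an admissible cut-off:
\begin{equation}\label{e.cutoff}
\zeta_R=1\text{ in }B^R,\qquad\zeta_R=0\text{ outside }B^{R+2\rho+1},\qquad
|\nabla\zeta_R|\lesssim1 .
\end{equation}
(The subscript of $\zeta_R$ is a radius, not a moving average.) In particular,
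compactly supported functions are dense in $\Hc^1$. These cut-offs also let us
average the equation.

\begin{lem}\label{lem:averaged}
Let $T\in[1,\infty]$ and let $w$ solve \eqref{e.weak} almost surely. Assume that
$\nabla w$, and also $w$ if $T<\infty$, are stationary with finite second
moments. Then, for every stationary admissible $v$ with
$\|v\|+\|\nabla v\|<\infty$,
\begin{equation}\label{e.averaged}
\expec{a_T(w,v)}=\expec{fv}.
\end{equation}
\end{lem}

The key point is that the right-hand side of \eqref{e.averaged} is controlled
by $\nabla v$ alone. This statement involves no equation.

\begin{lem}\label{lem:key}
For $d>2$, \eqref{e.SG} implies \eqref{e.K}. If \eqref{e.K} holds, then every
stationary $v$ with $\|v\|+\|\nabla v\|<\infty$ satisfies
\begin{equation}\label{e.key}
|\expec{fv}|\le\frac{\sqrt d\,K}{1-\theta}\,\|\nabla v\| .
\end{equation}
\end{lem}

Lemmas~\ref{lem:massive}, \ref{lem:averaged}, and~\ref{lem:key} are all we need
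for Theorem~\ref{th:main}. Proposition~\ref{prop:CL} requires in addition a
deterministic bound on the effect of a local change of the point set.

\begin{lem}\label{lem:pert}
Let $2\le T<\infty$, $\ell\ge1$, $\calP\in\calS_\rho$, and
$D=B^{\ell+3\rho+1}$. Then
\[
\int_{\R^d}\Big(\osc_{B^\ell}\int_{z+B}u_T\Big)^2dz
\lesssim\ell^{3d+4}\mu(T)M^2,
\qquad M^2:=\int_D\Big(1+|\nabla u_T|^2+\frac{u_T^2}{T^2}\Big).
\]
\end{lem}

\section{Proofs of the main results}\label{sec:main}

\subsection{Theorem~\ref{th:main}: Existence, convergence, and uniqueness}

There are three steps: an energy bound, the passage to the limit, and
uniqueness.

\step1 Bound on the energy $e_T:=\expec{a_T(u_T,u_T)}$.

Since $\expec f=0$, the choices $v=1$ and then $v=u_T$ in \eqref{e.averaged}
give
\begin{equation}\label{e.energy}
\expec{u_T\one_{\calB^c}}=0,\qquad e_T=\expec{fu_T}=-\theta\bar u_T .
\end{equation}
By \eqref{e.key} and $\|\nabla u_T\|\le e_T^{1/2}$, we deduce
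\begin{equation}\label{e.bound}
e_T\le\frac{dK^2}{(1-\theta)^2}.
\end{equation}

\step2 Convergence and existence.

Let $1\le S\le T<\infty$. By \eqref{e.averaged} we have
$\expec{a_T(u_T,u_S)}=\expec{fu_S}=e_S$, and by definition
$\expec{a_T(u_S,u_S)}=e_S-(\frac1S-\frac1T)\|u_S\one_{\calB^c}\|^2$. Expanding
the square therefore yields
\begin{equation}\label{e.identity}
\expec{a_T(u_T-u_S,u_T-u_S)}
+\Big(\frac1S-\frac1T\Big)\|u_S\one_{\calB^c}\|^2=e_T-e_S .
\end{equation}
The left-hand side is nonnegative. So $e_T$ is nondecreasing, and by
\eqref{e.bound} it has a finite limit $e_\infty$. The left-hand side also
dominates $\|\nabla u_T-\nabla u_S\|^2$, so $\nabla u_T$ is Cauchy. By
Poincar\'e's inequality, $u_T-\int_Bu_T$ converges in $L^2(\Omega;H^1(B^R))$
for every $R$. The limit $u$ is admissible. Its gradient is stationary, square
integrable, and centered, as is each $\nabla u_T$.

Letting $T\uparrow\infty$ in \eqref{e.identity}, we get
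\[
\|\nabla u-\nabla u_S\|^2+\frac1S\|u_S\one_{\calB^c}\|^2\le e_\infty-e_S
\xrightarrow[S\uparrow\infty]{}0 .
\]
With \eqref{e.fill} and \eqref{e.bound}, this gives $\frac1S\|u_S\|^2\to0$.
With \eqref{e.energy}, it gives $-\theta\bar u_S=e_S\to\|\nabla u\|^2$.
Finally, along some sequence $T\uparrow\infty$, we have almost surely
$\nabla u_T\to\nabla u$ and $\frac1Tu_T\to0$ in $L^2_\loc(\R^d)$. Hence $u$
solves \eqref{e.weak} with $T=\infty$ almost surely.

\step3 Uniqueness.

Let $w$ be the difference of two solutions as in the statement. For $R\ge1$ set
\[
v=w-\Pi w_R=(w-w_R)+(w_R-\Pi w_R).
\]
This field is admissible. It is stationary with $\|v\|+\|\nabla v\|<\infty$, by
\eqref{e.Pi} and the formula
$w_R-w=\fint_{[0,R]^d}\int_0^1y\cdot\nabla w(\cdot+ty)\,dt\,dy$. Applying
Lemma~\ref{lem:averaged} to both solutions gives
$\expec{\nabla w\cdot\nabla v}=0$. By \eqref{e.Pi} again,
\[
\|\nabla w\|^2=\expec{\nabla w\cdot\nabla\Pi w_R}
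\lesssim\|\nabla w\|\,\|(\nabla w)_R\| .
\]
By the mean ergodic theorem, $\|(\nabla w)_R\|\to|\expec{\nabla w}|=0$ as
$R\uparrow\infty$. Thus $\nabla w=0$.\qed

\begin{rem}\label{rem:mean}
The mean of $\nabla u$ has to be prescribed. For $\xi\in\R^d$, the admissible
function $\psi=\Pi(\xi\cdot x)$ has a bounded stationary gradient with mean
$\xi$. Repeat the construction of $u$ with $-\nabla\psi\cdot\nabla v$ in place
of $fv$, using the Cauchy--Schwarz inequality in place of \eqref{e.key}. This
produces $\phi$ with centered stationary gradient such that $\psi+\phi$ solves
the homogeneous problem. Then $u+\psi+\phi$ solves \eqref{e.corr}, and its
gradient is stationary and square integrable with mean $\xi$.
\end{rem}

\subsection{Proposition~\ref{prop:CL}: Variance bounds}\label{sec:CL}

Let $Y=\int_Bu_T$. By stationarity, $\osc_{B^\ell(z)}Y$ has the same law as
$\osc_{B^\ell}\int_{-z+B}u_T$. The proof of Lemma~\ref{lem:key} gives
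$K\lesssim1$, so $\expec{M^2}\lesssim\ell^d$ by \eqref{e.bound} and
\eqref{e.fill}. Hence \eqref{e.SG} and Lemma~\ref{lem:pert} yield
\[
\var Y\lesssim\mu(T)\int_1^\infty\ell^{4d+4}e^{-\ell/C_0}d\ell\lesssim\mu(T).
\]
By Poincar\'e's inequality on $B$,
\[
\|u_T-\expec{u_T}\|^2\lesssim\var Y+\|\nabla u_T\|^2\lesssim\mu(T).
\]
The mean is controlled as well, since by \eqref{e.energy}
\[
(1-\theta)|\expec{u_T}|=\big|\expec{(u_T-\expec{u_T})\one_{\calB^c}}\big|
\le\|u_T-\expec{u_T}\| .
\]
This proves the estimate. For $d>4$, the family $u_T$ is bounded in
$L^2(\Omega)$, and any weak limit point is a stationary square-integrable field
with gradient $\nabla u$.\qed

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Lemma~\ref{lem:key}: Control of the source}

We check \eqref{e.K} and then prove \eqref{e.key}.

\step1 Variance of the volume fraction.

Let $R\ge1$ and $Y=\fint_{[0,R]^d}\one_\calB$. Changing $\calP$ in $B^\ell(z)$
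changes $\one_\calB$ only in $B^{\ell+r}(z)$. So
$\osc_{B^\ell(z)}Y\lesssim\ell^dR^{-d}$, and this oscillation vanishes for $z$
outside a set of volume $\lesssim\ell^dR^d$. By \eqref{e.SG},
\[
\var Y\lesssim R^{-d}\int_1^\infty\ell^{3d}e^{-\ell/C_0}d\ell\lesssim R^{-d}.
\]
For $R<1$ we use $\var Y\le1$. Since $d>2$, we obtain
$K\lesssim\sum_{k<0}2^k+\sum_{k\ge0}2^{k(1-d/2)}\lesssim1$.

\step2 Telescoping.

Let $g=\one_\calB-\theta=-(1-\theta)f$, so that $K=\sum_k2^k\|g_{2^k}\|$.
Cutting a cube into $2^d$ equal cubes shows that
$g_{2R}=2^{-d}\sum_{j\in\{0,1\}^d}g_R(\cdot+Rj)$. By stationarity, the
translations can be moved onto $v$. Since
$\|v-v(\cdot-y)\|\le|y|\,\|\nabla v\|$, this gives
\[
\big|\expec{(g_R-g_{2R})v}\big|
=\Big|2^{-d}\sum_{j\in\{0,1\}^d}\expec{g_R\,\big(v-v(\cdot-Rj)\big)}\Big|
\le\sqrt d\,R\,\|g_R\|\,\|\nabla v\| .
\]
Now sum over $R=2^k$, $k\in\Z$. We have $\|g_{2^k}-g\|\to0$ as $k\to-\infty$ by
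bounded convergence, and $\|g_{2^k}\|\to0$ as $k\to+\infty$ because
$K<\infty$. Hence $|\expec{gv}|\le\sqrt d\,K\|\nabla v\|$.\qed

\subsection{Lemma~\ref{lem:massive}: The massive problem}

Fix $y\in\R^d$ and set $\eta=e^{-\varepsilon\tau_y}$. On $\Hc^1$, consider the
bounded bilinear form
\[
b(W,V)=\int a_T(W/\eta,\eta V)
=\int\frac1T\one_{\calB^c}WV
+(\nabla W+\varepsilon W\nabla\tau_y)\cdot(\nabla V-\varepsilon V\nabla\tau_y).
\]
We have $b(W,W)=\int\big(a_T(W,W)-\varepsilon^2|\nabla\tau_y|^2W^2\big)$. By
\eqref{e.coerc}, $b$ is therefore coercive for $\varepsilon=c/\sqrt T$ with
$c=c(d,\rho)>0$ small. The Lax--Milgram theorem gives a unique $W\in\Hc^1$ such
that $b(W,V)=\int f\eta V$ for all $V\in\Hc^1$, or equivalently for all
compactly supported $V\in\Hc$. In other words, $u_T=W/\eta$ is the only
solution of \eqref{e.weak} in the class $\{w\in\Hc:\eta w\in H^1(\R^d)\}$.

This class contains $\Hc_\uloc$ and does not depend on $y$. Moreover,
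$\|\eta u_T\|_{H^1(\R^d)}$ is bounded uniformly in $y$ and $\calP$, and hence
so is $\|u_T\|_{H^1(y+B)}$. This proves existence and uniqueness in
$\Hc_\uloc$, with a deterministic bound. Uniqueness implies stationarity.

It remains to check measurability. Let $\calP_n\to\calP$. Any weak limit point
of $u_T(\calP_n)$ in $H^1_\loc(\R^d)$ lies in $\Hc_\uloc(\calP)$. It satisfies
\eqref{e.weak} for test functions that are constant near each $\overline{B_i}$,
because these are admissible for $\calP_n$ when $n$ is large. Such test
functions are dense: for $v$ as in \eqref{e.weak}, the function
$v-\sum_iv|_{B_i}\,\chi(\cdot-x_i)$ lies in
$H^1_0(\R^d\setminus\overline\calB)$. So the limit point is $u_T(\calP)$. The
map $\calP\mapsto u_T$ is thus weakly continuous, and in particular
measurable.\qed

\subsection{Lemma~\ref{lem:averaged}: The averaged equation}

Test \eqref{e.weak} with $\zeta_Rv$. By \eqref{e.cutoff},
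\[
\Big|\int_{B^R}\big(a_T(w,v)-fv\big)\Big|
\lesssim\int_{B^{R+2\rho+1}\setminus B^R}
\Big(1+\frac{|w|}T+|\nabla w|\Big)\big(|v|+|\nabla v|\big).
\]
Both integrands are stationary and integrable. Taking expectations gives
$|B^R|\,|\expec{a_T(w,v)-fv}|=O(R^{d-1})$, and we let $R\uparrow\infty$.\qed

\medskip
This completes the proof of Theorem~\ref{th:main}.

\subsection{Lemma~\ref{lem:pert}: Local changes of the point set}\label{sec:pert}

In this proof we omit the subscript $T$. Let $\calP'\in\calS_\rho$ agree with
$\calP$ outside $B^\ell$, mark the associated objects with a prime, and set
$W=u'-u$. We first bound the energy of $W$. We then dominate $W$ by a barrier
that does not depend on $\calP'$, and finally estimate this barrier.

\step1 Proof that $W\in H^1(\R^d)$ and
\begin{equation}\label{e.W}
\sup_x\|W\|_{L^2(B^\rho(x))}\lesssim\|\nabla W\|_{L^2(\R^d)}\lesssim\ell^2M .
\end{equation}

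Let $\zeta=\zeta_{\ell+\rho}$ be the cut-off \eqref{e.cutoff} built from
$\calP$. It equals $1$ on all inclusions of $\calP$ or $\calP'$ centered in
$B^\ell$, and vanishes outside $D$. Hence $\tilde u=u-\zeta(u-\fint_Du)$
belongs to $\Hc_\uloc(\calP')$. By Poincar\'e's inequality,
\[
\|\nabla\tilde u\|_{L^2(D)}+\tfrac1T\|\tilde u\|_{L^2(D)}\lesssim\ell M .
\]
If $v\in\Hc(\calP')$ has compact support, then $(1-\zeta)v\in\Hc(\calP)$. The
equations for $u'$ and $u$ thus give
\[
\int a'(u'-\tilde u,v)
=\int\Big(f'v-a'(\tilde u,v)-f(1-\zeta)v+a\big(u,(1-\zeta)v\big)\Big).
\]
The last integrand vanishes outside $D$. By the H\"older and Sobolev
inequalities, the right-hand side is therefore bounded in absolute value by
\[
C\ell M\|v\|_{H^1(D)}\lesssim\ell^2M\|\nabla v\|_{L^2(\R^d)}.
\]
By \eqref{e.coerc} and the Riesz theorem, it equals $\int a'(w,v)$ for some
$w\in\Hc^1(\calP')$ with $\|\nabla w\|_{L^2(\R^d)}\lesssim\ell^2M$. Uniqueness
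in Lemma~\ref{lem:massive} forces $u'=\tilde u+w$. So $W=w+\tilde u-u$ lies in
$H^1(\R^d)$ and obeys the second bound in \eqref{e.W}. The first bound follows
from Sobolev's inequality.

\step2 Comparison with a capacitary potential.

Let $U\subset B^{\ell+2\rho}$ be the union of $B^{\ell+\rho}$ and of the
enlarged inclusions of $\calP$ that meet it. Each enlarged inclusion of $\calP$
or $\calP'$ is either contained in $U$, or disjoint from $U$ and common to both
point sets. Hence $\partial U$ is at distance at least $\delta=\rho/2-r>0$ from
$\calB\cup\calB'$. In the $\delta$-neighborhood of $\partial U$ we have
$\triangle W=\frac1TW$, so $W^2$ is subharmonic there. By the mean-value
inequality and \eqref{e.W},
\begin{equation}\label{e.N}
|W|\le N:=C(d,\rho)\,\ell^2M\qquad\text{within distance $\delta/2$ of }\partial U .
\end{equation}

Let $\Psi$ minimize $\int a(\Psi,\Psi)$ among the functions in $\Hc^1(\calP)$
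that equal $1$ on $U$. Truncation shows that $0\le\Psi\le1$, and comparison
with $\zeta_{\ell+2\rho}$ shows that $\int a(\Psi,\Psi)\lesssim\ell^d$. We
claim that
\begin{equation}\label{e.harm}
\int a(\Psi,v)=\int a(W,v)=0
\qquad\text{for all $v\in\Hc^1(\calP)$ that vanish on $U$}.
\end{equation}
For $\Psi$ this is the Euler--Lagrange equation. For $W$, note that $\zeta_Rv$
is admissible for both point sets and that $\calB=\calB'$ outside $U$. It then
suffices to subtract the two equations and let $R\uparrow\infty$.

By \eqref{e.N}, the function $(\pm W-N\Psi)_+$ vanishes on the part of $U$
within distance $\delta/2$ of $\partial U$. So
$v=(\pm W-N\Psi)_+\one_{\R^d\setminus U}$ is in $H^1(\R^d)$ and can be used in
\eqref{e.harm}. This gives $\int a(v,v)=\int a(\pm W-N\Psi,v)=0$, that is,
\begin{equation}\label{e.barrier}
|W|\le N\Psi\qquad\text{outside }U .
\end{equation}

\step3 Estimate of the barrier and conclusion.

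For $0<t<1$, let $\Psi^t=\min\{\Psi,t\}$ and $m(t)=|\{\Psi>t\}|$. Since
$\Psi^t-t\Psi$ vanishes on $U$, \eqref{e.harm} yields
\[
\int a(\Psi^t,\Psi^t)\le\int a(\Psi,\Psi^t)=t\int a(\Psi,\Psi)\lesssim t\ell^d .
\]
The left-hand side controls $\frac1Tt^2m(t)$ by \eqref{e.coerc}, and it controls
$t^2m(t)^{(d-2)/d}$ by Sobolev's inequality. As $\frac d{d-2}\le3$, we obtain
\[
\int_{\R^d}|\Psi|^2=2\int_0^1t\,m(t)\,dt
\lesssim\ell^{3d}\int_0^1\min\big\{T,t^{-\frac2{d-2}}\big\}\,dt
\lesssim\ell^{3d}\mu(T).
\]
Finally, \eqref{e.W} and \eqref{e.barrier} give, for all $z\in\R^d$,
\[
\Big|\int_{z+B}W\Big|\lesssim\ell^2M\Big(\one_{|z|\le\ell+3\rho}+\int_{z+B}\Psi\Big).
\]
The right-hand side does not depend on $\calP'$. Taking the supremum over
$\calP'$, squaring, and integrating in $z$ proves the lemma.\qed

\end{document}
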